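\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cl}{\operatorname{Cliff}}
\newcommand{\Pic}{\operatorname{Pic}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[The rank-3 Clifford index]{A short proof of the Lange--Newstead bound for the rank-3 Clifford index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth complex projective curve. Lange and Newstead bounded the rank-3 Clifford index of $C$ from below when the rank-2 index equals the classical one. By a separate argument they found curves of genus $16$ to $24$ on which the rank-3 index exceeds the rank-2 index. We derive both theorems from one inequality, which holds on every curve of genus at least $4$ and has a short elementary proof with no exceptional degrees or genera. The inequality also sharpens their bound and yields an example of genus $15$.
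\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The Clifford indices $\Cl_n(C)$ of a curve $C$, introduced in \cite{cliff}, measure how many sections a semistable bundle of rank $n$ can have. Mercat's conjecture \cite{m} predicts that they all equal the classical index $\Cl(C)$. This fails in rank 2 \cite{fo,small} and in rank 3 \cite{lmn}, and one would like to know how small $\Cl_3(C)$ can be. A first general estimate was given by Lange and Newstead in \cite{low}. They strengthened it in \cite[Theorem 4.1]{ln} to the following statement, in which $d_r$ is the least degree of a line bundle with $r+1$ independent sections.

\medskip
\noindent{\bf Theorem \ref{thmLN}.} \begin{em}
Suppose that $C$ has genus $g\ge7$ and that $\Cl_2(C)=\Cl(C)\ge2$. Then
$$\Cl_3(C)\ge\min\left\{\frac{d_9}3-2,\ \frac{2\Cl(C)+2}3\right\}.$$
When $\Cl_3(C)<\Cl(C)$, only stable bundles compute $\Cl_3(C)$.
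\end{em}

\medskip
Our purpose is to give a simpler proof. After some preliminaries in Section \ref{prelim}, we obtain the bound in Section \ref{bound} as a special case of

\medskip
\noindent{\bf Theorem \ref{main}.} \begin{em}
Let $C$ be any curve of genus $g\ge4$, and put $c=\Cl(C)$, $c_2=\Cl_2(C)$. Then
$$3\Cl_3(C)\ge\min\{\,d_9-6,\ \ c+2c_2,\ \ 3c_2+3,\ \ c+d_2-2\,\}.$$
\end{em}

Nothing is assumed here about $c_2$. In Section \ref{minimal} we can therefore read off the other principal result of \cite{ln} from the same inequality.

\medskip
\noindent{\bf Theorem \ref{thmgap}.} \begin{em}
In each genus $g$ with $15\le g\le24$, some curve $C$ satisfies $\Cl_3(C)>\Cl_2(C)$.
\end{em}

\medskip
\noindent For $g\ge16$ this is \cite[Theorem 3.9]{ln}; the case $g=15$ answers \cite[Question 8.2]{ln}. Section \ref{further} contains a few further comments.

The original proof of Theorem \ref{thmLN} refines the two methods of \cite{low}, each of which has many subcases. One method handles bundles $E$ of degree at most $2g+2$. The other, based on the theorem of Mukai and Sakai \cite{ms}, handles degree at least $2g+4$. Degree $2g+3$, genus $7$ and genus $9$ then need arguments of their own, and the whole analysis is repeated with different estimates for Theorem \ref{thmgap}. We know of no other proof for arbitrary curves. The sequel \cite{three} uses Theorem \ref{thmLN} as an input, and the sharper results of Feyzbakhsh and Li \cite{fl} concern curves on K3 surfaces and in the plane.

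We sort the bundles $E$ instead by the least degree of a quotient line bundle. The only difficult case is that in which this degree exceeds $2g-2-c$. But then no line subbundle of the Serre dual $K_C\otimes E^*$ has two independent sections, so the lemma of Paranjape and Ramanan can be used a second time, on a rank-2 subbundle of the dual (Lemma \ref{large}). This observation replaces the Mukai--Sakai theorem and all the special cases. Beyond Riemann--Roch and Serre duality, the only result we quote in proving Theorems \ref{main} and \ref{thmLN} is the existence theorem of classical Brill--Noether theory.

The remaining ideas come from earlier work. The case division according to subbundles with more sections than their rank, and the term $d_9-6$, are from \cite[Section 2]{low}. Lemmas \ref{middle} and \ref{pencil} are close to \cite[Lemmas 3.2 and 3.3]{three}. The device of dividing $E$ by a line subbundle obtained from a section with many zeros is used for $g=7$ and $g=9$ in \cite[Propositions 4.7 and 4.8]{ln}. We prove all of these in the form in which we need them.

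Throughout, $C$ is a smooth irreducible projective curve of genus $g\ge4$ over $\CC$, with canonical bundle $K_C$. The degree and slope of a bundle $V$ are written $d_V$ and $\mu(V)$.

\section{Definitions and preliminaries}\label{prelim}

For a bundle $V$ of rank $n$, put
$$\Gamma(V):=d_V-2(h^0(V)-n),\qquad\gamma(V):=\frac{\Gamma(V)}n=\mu(V)-\frac{2h^0(V)}n+2.$$
The bundle $V$ \emph{contributes to} $\Cl_n(C)$ if it is semistable with $h^0(V)\ge2n$ and $\mu(V)\le g-1$. The index $\Cl_n(C)$ is the least value of $\gamma$ on such bundles, and those attaining it are said to \emph{compute} it. We keep the notation $c=\Cl_1(C)=\Cl(C)$ and $c_2=\Cl_2(C)$. Direct sums of copies of a line bundle show that $\Cl_n(C)\le c$; in particular $c_2\le c$.

Two properties of $\Gamma$ will be used constantly:
$$\Gamma(K_C\otimes V^*)=\Gamma(V),\qquad\Gamma(V)\ge\Gamma(W)+\Gamma(V/W)$$
for any subbundle $W$ of $V$. The first follows from Riemann--Roch and Serre duality, the second from $h^0(V)\le h^0(W)+h^0(V/W)$.

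The sequence $d_1,d_2,\ldots$ is strictly increasing. A line bundle with $h^0\ge r+1\ge2$ has degree at least $c+2r$ if $h^1\ge2$, and at least $g+r-1$ otherwise. So
\begin{equation}\label{dr}
d_r\ge\min\{c+2r,\ g+r-1\}.
\end{equation}
The Brill--Noether existence theorem \cite[Chapter V]{acgh} says that $d_r\le g+r-\left[\frac g{r+1}\right]$. For $r=1,2$ it gives
\begin{equation}\label{bn}
g\ge2c+1,\qquad 3d_2\le2g+8.
\end{equation}
As $g\ge4$, it follows that $g\ge c+3$, and then \eqref{dr} gives
\begin{equation}\label{d12}
d_1\ge c+2,\qquad d_2\ge c+4.
\end{equation}

\begin{lem}\label{middle}
\emph{(i)} If $V$ is a line bundle and $c\le d_V\le2g-2-c$, then $\Gamma(V)\ge c$.

\emph{(ii)} If $V$ is semistable of rank $2$ and $c+1\le\mu(V)\le2g-3-c$, then $\Gamma(V)\ge2c_2$.
\end{lem}

\begin{proof}
Let $n=\rk V$. Replacing $V$ by $K_C\otimes V^*$ if necessary, we may assume that $\mu(V)\le g-1$. Then either $V$ contributes to $\Cl_n(C)$, or $h^0(V)\le2n-1$ and $\Gamma(V)\ge d_V-2(n-1)\ge nc$.
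\end{proof}

Next comes the lemma of Paranjape and Ramanan \cite[Lemma 3.9]{pr}, with its standard proof.

\begin{lem}\label{pr}
Let $V$ have rank $n$ and $h^0(V)=n+s$ with $s\ge1$. If $h^0(W)\le\rk W$ for all proper subbundles $W$, then $d_V\ge d_{ns}$.
\end{lem}

\begin{proof}
No proper subbundle contains $n$ linearly independent sections. So the kernel of $\bigwedge^nH^0(V)\to H^0(\det V)$ meets the cone of decomposable vectors only in $0$. This cone has dimension $ns+1$, whence $h^0(\det V)\ge ns+1$.
\end{proof}

Call a bundle \emph{pencil-free} if all its line subbundles have $h^0\le1$. The following corollary does not require semistability; for (ii), compare \cite[Lemma 5]{m}.

\begin{cor}\label{two}
Let $G$ be a pencil-free bundle of rank $2$.
\begin{enumerate}
\item[(i)] If $d_G\ge d_2$, then $\Gamma(G)\ge d_2-2$.
\item[(ii)] If $d_G\ge c$, then $\Gamma(G)\ge g-1$ or $2\Gamma(G)\ge d_G+c$.
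\end{enumerate}
\end{cor}

\begin{proof}
Write $h^0(G)=2+t$, so that $\Gamma(G)=d_G-2t$. Both claims are clear if $t\le0$. If $t\ge1$, Lemma \ref{pr} gives $d_G\ge d_{2t}$. Now (i) follows from $d_{2t}\ge d_2+2t-2$, and (ii) from $d_{2t}\ge\min\{g+2t-1,\ c+4t\}$.
\end{proof}

\section{The lower bound}\label{bound}

\begin{theorem}\label{main}
For any curve $C$ of genus $g\ge4$,
$$3\Cl_3(C)\ge\min\{\,d_9-6,\ \ c+2c_2,\ \ 3c_2+3,\ \ c+d_2-2\,\}.$$
\end{theorem}

For the proof, fix a bundle $E$ of degree $d$ contributing to $\Cl_3(C)$ and write $h^0(E)=3+s$. Thus
$$d\le3g-3,\qquad s\ge3,\qquad\Gamma(E)=d-2s.$$
Fix also an exact sequence
$$0\to F\to E\to N\to0$$
in which $N$ is a quotient line bundle of least degree. Equivalently, $F$ is a rank-2 subbundle of greatest degree.

\begin{lem}\label{pencil}
If $E$ is not pencil-free, then $\Gamma(E)\ge c+2c_2$.
\end{lem}

\begin{proof}
Let $L$ be a line subbundle with $h^0(L)\ge2$ and put $Q=E/L$. We have $c+2\le d_L\le\mu(E)\le g-1$, so $\Gamma(L)\ge c$.

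Since $E$ is semistable, every non-zero quotient bundle of $Q$ has slope at least $\mu(E)$, and every line subbundle of $Q$ has degree at most $2\mu(E)-d_L$. Also $\mu(Q)=\frac12(3\mu(E)-d_L)\le2\mu(E)-d_L$. The Harder--Narasimhan factors of $Q$ therefore have slopes between $c+2$ and $2g-4-c$. By Lemma \ref{middle}, $\Gamma(Q)\ge2c_2$ if there is one factor, and $\Gamma(Q)\ge2c\ge2c_2$ if there are two.
\end{proof}

\begin{lem}\label{smalldeg}
If $E$ is pencil-free and $d_N<c$, then $\Gamma(E)\ge3c_2+3$.
\end{lem}

\begin{proof}
Since $d_N<d_1$, we have $h^0(N)\le1$ and so $h^0(F)\ge5$. As $F$ is pencil-free, each of its quotient line bundles has $h^0\ge4$, and hence degree at least $d_1$. But $\mu(F)\le\mu(E)\le d_N<d_1$. Thus $F$ is stable and contributes to $\Cl_2(C)$. It follows that $\Gamma(F)\ge2c_2$ and
$$\Gamma(N)\ge d_N\ge\mu(F)=\gamma(F)+h^0(F)-2\ge c_2+3.$$
Adding these inequalities gives the result.
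\end{proof}

The next lemma is the main step.

\begin{lem}\label{large}
If $E$ is pencil-free, $d_F\ge d_2$ and $d_N>2g-2-c$, then $\Gamma(E)\ge c+d_2-2$.
\end{lem}

\begin{proof}
Suppose that $\Gamma(E)\le c+d_2-3$. Using \eqref{bn}, we get
\begin{equation}\label{upper}
3\Gamma(E)\le2g+3c-1.
\end{equation}
Since $d\ge d_2+2g-1-c$ and $2s=d-\Gamma(E)$, we also get
\begin{equation}\label{many}
s\ge g+1-c.
\end{equation}

Let $L$ be a line subbundle of $E$ of greatest degree $\ell$; as $E$ has sections, $\ell\ge0$. We claim that
\begin{equation}\label{ell}
3\ell\ge s+1.
\end{equation}
If not, then $h^0(E(-\ell p))\ge3+s-3\ell\ge3$ for a point $p\in C$. By maximality of $\ell$, a non-zero section of $E(-\ell p)$ vanishes nowhere, so three independent sections trivialise this bundle. Then $E\simeq\cO_C(\ell p)^{\oplus3}$, and $h^0(E)\le3$ because $E$ is pencil-free. This contradiction proves \eqref{ell}.

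Now consider the rank-2 bundle
$$G:=K_C\otimes(E/L)^*,\qquad d_G=4g-4-d+\ell\ge g-1\ge c.$$
If $M$ is a line subbundle of $G$, then $K_C\otimes M^*$ is a quotient of $E$. By the choice of $N$, this gives $d_M\le2g-2-d_N<c$. So $G$ is pencil-free and Corollary \ref{two}(ii) applies to it. Moreover $h^0(L)\le1$, so
$$\Gamma(E)\ge\Gamma(L)+\Gamma(E/L)\ge\ell+\Gamma(G).$$

If $\Gamma(G)\ge g-1$, then \eqref{ell} and \eqref{many} give
$$3\Gamma(E)\ge s+1+3(g-1)\ge4g-c-1.$$
Together with \eqref{upper}, this forces $g\le2c$.

If $2\Gamma(G)\ge d_G+c$, then \eqref{ell} gives
$$2\Gamma(E)\ge3\ell+4g-4-d+c\ge s+4g-3-d+c.$$
Doubling and substituting $2s=d-\Gamma(E)$, we obtain
$$5\Gamma(E)\ge8g-6-d+2c\ge5g+2c-3.$$
Together with \eqref{upper}, this forces $5g\le9c+4$.

Both conclusions contradict $g\ge2c+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{pencil}, we may assume that $E$ is pencil-free. If no rank-2 subbundle has $h^0\ge3$, then Lemma \ref{pr} gives $d\ge d_{3s}\ge d_9+3s-9$, so that
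$$\Gamma(E)\ge d_9+s-9\ge d_9-6.$$
Otherwise, by the same lemma, some rank-2 subbundle has degree at least $d_2$, and hence $d_F\ge d_2$. If $c\le d_N\le2g-2-c$, then Corollary \ref{two}(i) and Lemma \ref{middle}(i) give
$$\Gamma(E)\ge\Gamma(F)+\Gamma(N)\ge d_2-2+c.$$
Lemmas \ref{smalldeg} and \ref{large} cover the other values of $d_N$.
\end{proof}

\begin{theorem}[Lange--Newstead]\label{thmLN}
Suppose that $g\ge7$ and $\Cl_2(C)=\Cl(C)\ge2$. Then
$$\Cl_3(C)\ge\min\left\{\frac{d_9}3-2,\ \frac{2\Cl(C)+2}3\right\}.$$
When $\Cl_3(C)<\Cl(C)$, only stable bundles compute $\Cl_3(C)$.
\end{theorem}

\begin{proof}
Since $c_2=c\ge2$ and $d_2\ge c+4$, each of the last three numbers in Theorem \ref{main} is at least $2c+2$. This proves the inequality.

Suppose that a strictly semistable bundle $E$ computes $\Cl_3(C)$. Its Jordan--H\"older factors have slope $\mu(E)$ and rank at most $2$, and one of them, say $V$, has $h^0(V)/\rk V\ge h^0(E)/3\ge2$. Then $V$ contributes to $\Cl_1(C)$ or to $\Cl_2(C)$, and so $\Cl_3(C)=\gamma(E)\ge\gamma(V)\ge c_2=c$.
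\end{proof}

\section{Curves with small rank-2 Clifford index}\label{minimal}

We now apply Theorem \ref{main} to the curves considered in \cite[Section 3]{ln}, namely those with
\begin{equation}\label{min}
c=\left[\frac{g-1}2\right],\qquad c_2=\frac c2+2.
\end{equation}

\begin{prop}\label{gap}
Let $C$ satisfy \eqref{min} with $15\le g\le24$. If $g\le18$, assume also that $d_2\ge c+5$. Then $\Cl_3(C)>\Cl_2(C)$.
\end{prop}

\begin{proof}
We have $7\le c\le11$, so both $c+12$ and $2c+3$ exceed $3c_2=\frac32c+6$. We check that the four numbers in Theorem \ref{main} do so too. The first is at least $\min\{c+12,\ 2c+3\}$ by \eqref{dr} and \eqref{bn}. The second exceeds $3c_2$ because $c>c_2$, and the third does so trivially. For $g\le18$, the fourth is at least $2c+3$. For $g\ge19$, it is at least $2c+2$, which suffices since $c\ge9$.
\end{proof}

It remains to supply the curves. As in \cite{ln}, they come from K3 surfaces. We quote two results; the second is needed only for $g\le18$.

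\begin{enumerate}
\item[(A)] (\cite[Proposition 2.1, Theorem 3.3 and Corollary 3.6]{small}, with $s=\left[\frac{g-14}2\right]$ in the notation used there.) For each $g\ge12$, there exist a K3 surface $S$ and a smooth ample curve $C\subset S$ of genus $g$ satisfying \eqref{min}, with $\Pic(S)=\ZZ H\oplus\ZZ C$, $H^2=6$ and $H\cdot C=c+8$.

\item[(B)] (\cite[Theorem 1.1]{lc}, for nets.) Let $C$ be a smooth ample curve on a K3 surface $S$, neither hyperelliptic nor trigonal. Assume that $S$ contains no irreducible elliptic curve $\Sigma$ with $\Sigma\cdot C=4$ and no irreducible curve $B$ of genus $2$ with $B\cdot C=6$. Let $A$ be a line bundle on $C$ with $h^0(A)=3$, $d_A\le g-1$, $\gamma(A)=c$ and negative Brill--Noether number $3d_A-2g-6$. Then $A$ is the restriction of a line bundle $M$ on $S$ with $h^0(S,M)\ge2$.
\end{enumerate}

The next lemma plays the part of \cite[Remark 3.2]{ln}, where an earlier theorem of Lelli-Chiesa is used instead of (B).

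\begin{lem}\label{net}
For $15\le g\le18$, the curves in \emph{(A)} have $d_2\ge c+5$.
\end{lem}

\begin{proof}
We show first that no divisor $D\sim mH+nC$ satisfies
\begin{equation}\label{D}
D^2\ge0,\qquad0<D\cdot C\le c+4.
\end{equation}
We have $(D\cdot C)^2-C^2D^2=m^2\Delta$, where $\Delta=(c+8)^2-12(g-1)$ equals $57,45,64,52$ for $g=15,16,17,18$ respectively. So \eqref{D} implies $45m^2\le(c+4)^2\le144$, that is, $|m|\le1$. Hence $D\cdot C$ is congruent to $0$ or $\pm(c+8)$ modulo $2g-2$. Being positive, it is at least $\min\{c+8,\ 2g-10-c\}$, which exceeds $c+4$. This contradicts \eqref{D}.

In particular, the curves $\Sigma$ and $B$ of (B) do not exist. If $d_2=c+4$, then (B) applies to a line bundle $A$ of degree $c+4$ with $h^0(A)=3$, since $c+4\le g-1$ and $3c+6-2g<0$. As $C$ is ample, the moving part $D$ of $|M|$ satisfies \eqref{D}, which is impossible. The lemma now follows from \eqref{d12}.
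\end{proof}

\begin{theorem}\label{thmgap}
In each genus $g$ with $15\le g\le24$, some curve $C$ satisfies $\Cl_3(C)>\Cl_2(C)$.
\end{theorem}

\begin{proof}
By Lemma \ref{net}, Proposition \ref{gap} applies to the curves in (A).
\end{proof}

\section{Further comments and an open problem}\label{further}

\begin{rem}{\em
When $c_2=c$, Theorem \ref{main} reads
$$\Cl_3(C)\ge\min\left\{\frac{d_9}3-2,\ c,\ \frac{c+d_2-2}3\right\}.$$
This applies in particular when $c=3$ or $4$, by \cite[Proposition 3.8]{cliff}. If $c=3$ and $d_2\ge8$, then $d_9\ge15$ and we get $\Cl_3(C)=3$. This equality was proved in \cite[Theorem 6.8]{ln} for $g\ge9$ and in \cite{three} for $g=8$. On a general curve of genus $9$ we have $c=4$, $d_2=8$ and $d_9=18$, so the bound is $\frac{10}3$. It is attained by Mukai's bundle \cite{lmn}, as observed in \cite[Corollary 4.9]{ln}. Thus the term $c+d_2-2$ cannot be increased in general.}
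\end{rem}

\begin{ques}{\em
Does $\Cl_3(C)>\Cl_2(C)$ hold for the curves in (A) when $g\ge25$?}
\end{ques}

\noindent{\bf Comment.} For these curves the last three numbers in Theorem \ref{main} still exceed $3c_2$. It would therefore be enough to know that $d_9-6>3c_2$. This is the subject of \cite[Question 8.1]{ln}, on which our method gives no information.

\end{document}
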